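\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Longest Common Substring in Subquadratic Time and Polylogarithmic Space,\\ Unless Two Documents Follow Zipf's Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given read-only documents of total length $n$, we seek a longest string occurring in two of them; let $L$ be its length. Kociumaka, Starikovskaya and Vildh{\o}j [ESA'14] solved this problem in $\Oh(\tau)$ space and $\Oh(n^2/\tau)$ time, and asked whether a time-space product near $n^2$ is optimal. We show that only a narrow family of inputs can require such a product. For every $0<\delta\le1$, a randomized algorithm solves the problem in polylogarithmic space and $\Ot(n^{2-\Omega(\delta)})$ time unless two of the documents obey Zipf's law at length $L$: in both, for every $k$, the $k$-th most frequent substring of length $L$ occurs at least $n^{1-\delta}/k-1$ times. With no assumption on the contents and $\Ot(\tau)$ space, we obtain $\Ot(n^{3/2}\sqrt{\lambda/\tau})$ time for documents of length at most $\lambda\le n/\tau$, and $\Ot(n^{5/3}/\tau^{2/3})$ time for the longest repeated substring of one string. The Zipfian case remains open. We reduce it to a question about single letters, and prove a nearly quadratic time-space lower bound for a task on which our method relies.
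\end{abstract}

\section{Introduction}
The \emph{longest common substring (LCS) problem} takes documents $T_1,\ldots,T_m$ of total length $n$ and an integer $d$, and asks for a longest string that occurs in at least $d$ of them. We study the case $d=2$, which covers both the comparison of two strings and the search for a copied passage in a large collection. We write $L$ for the length of the answer.

A generalized suffix tree solves the problem in linear time, but takes linear space~\cite{Weiner,Hui}. For read-only documents and $\Oh(\tau)$ words of working space, Kociumaka, Starikovskaya and Vildh{\o}j~\cite{KSV} achieved $\Oh(n^2/\tau)$ time for all $1\le\tau\le n$, extending an earlier trade-off for $\tau>n^{2/3}$~\cite{SV}. Their main open problem was to determine the optimal time-space product, with $n^2$ as the natural guess. Ben-Nun et al.~\cite{BGKK} later reduced the time for two documents to $\Ot(n^2/(L\tau)+n)$.\footnote{The notation $\Ot$ hides factors polylogarithmic in $n$. Logarithms are binary.} This is a polynomial gain only when $L$ is polynomially large.

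More is known about single letters. If every document has length one, the problem is \emph{element distinctness}. Comparison-based algorithms for it need a product of $n^{2-o(1)}$~\cite{Yao}, but Beame, Clifford and Machmouchi~\cite{BCM} obtained $\Ot(n^{3/2}/\sqrt\tau)$ time by collision search with a random oracle. Chen et al.~\cite{CJWW} and Lyu and Zhu~\cite{LZ} removed the oracle.

Deciding whether two long documents share a letter is known as \emph{list disjointness}, or \emph{element bidistinctness}~\cite{KSV}. Here a letter repeated within one document derails the collision search. Bansal et al.~\cite{BGNV} solve the problem in $\Ot(1)$ space and $\Ot(n\sqrt p)$ time, where $p$ bounds the sum of squared letter frequencies in \emph{both} documents. One very frequent letter in either document makes this bound quadratic.

\subsection{Our Results}
Our algorithms run on a word RAM with $\Theta(\log n)$-bit words, over an alphabet of size $n^{\Oh(1)}$. They toss coins but use no random oracle. The output is always a genuine common substring, and it is a longest one with high probability, meaning $1-n^{-c}$ for any fixed $c$.

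We begin with bounds that hold for arbitrary contents.

\begin{theorem}\label{thm:short}
Let $1\le\lambda\le n$, and call a document \emph{short} if its length is at most $\lambda$.
\begin{enumerate}
\item[(a)] For $1\le\tau\le n/\lambda$, a longest string common to two short documents can be found in $\Ot(\tau)$ space and $\Ot(n^{3/2}\sqrt{\lambda/\tau})$ time.
\item[(b)] A longest string common to two documents, at least one of them short, can be found in $\Ot(1)$ space and $\Ot(n^{11/6}\lambda^{1/6})$ time.
\end{enumerate}
\end{theorem}
For $m$ documents of equal length, the time-space product thus drops to $\Ot(n^2/\sqrt m)$. Part (a) matches the element distinctness bound at $\lambda=1$ and the bound of~\cite{KSV} at $\tau=n/\lambda$.

\begin{theorem}\label{thm:lrs}
For $1\le\tau\le n$, a longest substring that occurs twice in a string of length $n$ can be found in $\Ot(\tau)$ space and $\Ot(n^{5/3}/\tau^{2/3})$ time.
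\end{theorem}
To our knowledge, no time-space product polynomially below $n^2$ was known for the longest repeated substring.

Our main result handles two long documents. For a document $T$ and a length $\ell$, let $f_1\ge f_2\ge\cdots$ be the numbers of occurrences of the distinct length-$\ell$ substrings of $T$, continued by zeros. Define
\[
z_\ell(T)=\min_{k\ge1}\frac{k(f_k+1)}{n}.
\]
We always have $f_k\le n/k$. Hence $z_\ell(T)\ge n^{-\delta}$ says that $n^{1-\delta}/k-1\le f_k\le n/k$ for \emph{every} $k$. This is Zipf's law at all scales, up to a factor $n^\delta$.

\begin{theorem}\label{thm:main}
There is an algorithm that, given two documents and a parameter $0<z\le1$, uses $\Ot(1)$ space and $\Ot(n^2z^{1/7}+n^{17/9})$ time, and computes their LCS provided that $z_L(T_1)\le z$ or $z_L(T_2)\le z$.
\end{theorem}
The condition concerns one length and one document; the other document is arbitrary. It holds with $z=\Oh(n^{-\delta})$ if, for example, no length-$L$ substring occurs more than $n^{1-\delta}$ times in $T_1$. A document may also contain very frequent substrings, as long as Zipf's law fails at some rank $k$. The parameter $z$ need not be known in advance (Remark~\ref{rem:free}).

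\begin{corollary}\label{cor:all}
Let $0<\delta\le1$. For any number of documents, of which at most one has $z_L(T_i)>n^{-\delta}$, the LCS problem with $d=2$ can be solved in $\Ot(1)$ space and $\Ot(n^{2-\delta/120})$ time.
\end{corollary}

We do not settle the worst case. Our results show that for $d=2$ a quadratic lower bound, if it is true, can only come from a pair of Zipfian documents. Section~\ref{sec:zipf} reduces the two-document problem to the Zipfian case of list disjointness, and gives evidence that this case needs a different method.

\paragraph{Techniques and credit.}
The main step is an algorithm for list disjointness that needs only \emph{one} list to have few repetitions (Lemma~\ref{lem:lopsided}). It removes the duplicates of the other list by brute force, which is affordable because the collision search visits that list rarely. Sampling by value then reduces substrings to such lists, and at the same time eliminates the frequent substrings.

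Several ingredients are borrowed. The layered hash functions in Lemma~\ref{lem:walk} are those of~\cite{CJWW,LZ}; we give a direct proof of the variant with non-uniform costs that we need. Walks that evaluate an expensive function less often than a cheap one appear in cryptanalysis, for random functions~\cite{Sasaki,NS}. Sampling substrings by their hash values is used by Broder~\cite{Broder}, and subsampling the universe to avoid frequent items is standard in streaming~\cite{IW}. Frequent values are also the known obstacle in function inversion~\cite{FN}. Quantum LCS algorithms build on element distinctness as well~\cite{AJ}.

\section{Upper Bounds}
The input is the array $S=T_1\$T_2\$\cdots T_m\$$, and all documents are non-empty. An \emph{$\ell$-window} is an occurrence of a length-$\ell$ string inside a document. Its \emph{value} is its Karp--Rabin fingerprint~\cite{KR}, an integer of $\Oh(\log n)$ bits. With high probability, windows have equal values only if they are equal strings, and we assume this throughout. The values of the windows starting at $K$ consecutive positions can be listed in $\Oh(K+\ell)$ time and constant space.

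The \emph{threshold problem} for $\ell$ asks for two equal $\ell$-windows in different documents, if there are any. We verify every reported pair letter by letter.

\paragraph{Known results.}
A \emph{run} is a fragment whose shortest period is at most half its length and which cannot be extended with the same period.

\begin{lemma}[Ben-Nun et al.~\cite{BGKK}]\label{lem:long}
\begin{enumerate}
\item[(a)] Given two strings of total length $n$ and parameters $\ell,\tau\ge1$, in $\Oh(\tau)$ space and $\Ot(n^2/(\ell\tau)+n)$ time one can either compute their LCS or conclude that it is shorter than $\ell$.
\item[(b)] If $3\rho-1\le\ell\le n$, the runs of length at least $\ell$ and period at most $\rho$ in a string of length $n$ can be listed, with their periods, in $\Oh(n)$ time and constant space.
\end{enumerate}
\end{lemma}
Part (a) is their Theorem~1, stopped after the stated time.

\begin{lemma}[Lyu and Zhu~\cite{LZ}, Theorem 1]\label{lem:ed}
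Given $N$ integers of magnitude $N^{\Oh(1)}$ and $1\le\tau\le N$, a pair of equal entries can be found with high probability, if one exists, in $\Ot(\tau)$ space and $\Ot(N^{3/2}/\sqrt\tau)$ time.
\end{lemma}
When we apply a cited algorithm to only $N$ entries, we first hash them to a range of size $\Theta(N^3)$ with a pairwise independent function. This is injective with probability at least $1/2$, so it suffices to verify the answer and repeat $\Oh(\log n)$ times.

\paragraph{Sampling.}
Let $K$ be a power of two. A \emph{slot} is a set of at most $K$ windows. A \emph{round} draws a pairwise independent function $g$ from values to $\{1,\ldots,32K\}$, and a value $u$ is \emph{sampled} if $g(u)=1$. The \emph{key} of a slot is the first sampled value among its windows. If there is none, the key is a dummy private to that slot.

\begin{lemma}\label{lem:sample}
Let a value $v$ occur in two slots. Then $v$ is sampled with probability $1/(32K)$. Given this, both slots have key $v$ with probability at least $15/16$.
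\end{lemma}
\begin{proof}
The slots hold fewer than $2K$ other values. Given that $v$ is sampled, each of them is sampled with probability $1/(32K)$.\qed
\end{proof}
Lists of keys are never stored. We recompute a key whenever it is accessed.

\subsection{Collision Search with Non-Uniform Costs}

\begin{lemma}\label{lem:walk}
Let $b=\Oh(\log n)$, and call the elements of $\{0,1\}^b$ \emph{items}. Let each item $x$ have a key $a(x)\in\{0,1\}^b$, computable in $\Ot(1)$ space and in time at most $c\ge1$ on average over $x$. Let $q\le1$ be a given upper bound on the probability that two independent uniform items have equal keys. Then a procedure with $\Ot(1)$ space and $\Ot(c/\sqrt q)$ expected time outputs at most one ordered pair of items, and outputs each pair with equal keys with probability $\Omega(4^{-b}/q)$.
\end{lemma}
\begin{proof}
Let $t\ge0$ be the largest integer with $2^t\sqrt q\le1/32$, or $t=0$ if there is none. Since $q\ge2^{-b}$, we have $t\le b/2$. Put $\kappa=6b+4$. Draw independent functions $h_1,\ldots,h_t$, each $4\kappa$-wise independent, that map a key to a uniform item and a uniform bit, read as \emph{stop} or \emph{go}.

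We define functions $e_j$ from items to keys or to a failure symbol $\bot$. Let $e_0=a$. For $j\ge1$, the \emph{level-$j$ trail} of $x$ starts at $x_1=x$. At its $i$-th item we compute the \emph{label} $y_i=e_{j-1}(x_i)$. If $y_i=\bot$, or $y_i\in\{y_1,\ldots,y_{i-1}\}$, or $i>\kappa$, the trail \emph{fails} and $e_j(x)=\bot$. Otherwise we evaluate $h_j(y_i)$. On \emph{stop} we set $e_j(x)=y_i$, and on \emph{go} the returned item becomes $x_{i+1}$. Two trails that share a label and do not fail agree from that label on.

The procedure draws two uniform items $x,x'$. If $e_t(x)=e_t(x')\ne\bot$, it \emph{descends}. That is, for $j=t,\ldots,1$ it finds the first label on the level-$j$ trail of $x'$ that also occurs on the trail of $x$, and replaces $(x,x')$ by the two items carrying this label. It outputs the final pair.

\smallskip\noindent\emph{Complexity.}
We store the hash functions and $\Oh(\kappa)$ words per level. For a uniform $x$, the item $x_i$ exists with probability at most $2^{1-i}$, and is then uniform. So the expected time for $e_j$ is at most twice that for $e_{j-1}$, plus $\Ot(1)$. For $e_t$ it is $\Ot(2^tc)$. Each step of the descent repeats a part of this computation.

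\smallskip\noindent\emph{Success probability.}
Fix a target pair with equal keys, and let $p=4^{-b}$. Let $G_j(x,x')$ be the event that $e_j(x)=e_j(x')\ne\bot$ and the descent from level $j$ ends at the target. For independent uniform items $w_1,\ldots,w_4$, define
\begin{align*}
P_j&=\Pr[G_j(w_1,w_2)],\\
A_j&=\Pr[G_j(w_1,w_2)\text{ and }e_j(w_3)=e_j(w_4)\notin\{\bot,e_j(w_1)\}],\\
B_j&=\Pr[G_j(w_1,w_2)\text{ and }e_j(w_3)\in\{\bot,e_j(w_1)\}].
\end{align*}
No key has probability above $\sqrt q$, so $P_0=p$, $A_0\le pq$ and $B_0\le p\sqrt q$. With $\eta=4\cdot2^{-\kappa}$, we claim that
\begin{align}
A_j&\le16A_{j-1}+\eta,\label{eq:A}\\
B_j&\le8B_{j-1}+72A_{j-1}+\eta,\label{eq:B}\\
P_j&\ge4P_{j-1}-24B_{j-1}-88A_{j-1}-\eta.\label{eq:P}
\end{align}
The claims are linear, so we may prove them with $h_1,\ldots,h_{j-1}$ fixed. Four trails query $h_j$ at most $4\kappa$ times, so we may treat $h_j$ as fully random. We also drop the rule that a trail fails when $i>\kappa$. This changes each probability by at most $\eta$.

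For $r=1,\ldots,4$, let $Z^r$ be a sequence of independent uniform items that starts with $w_r$. Its length $s_r$ is independent of everything else, with $\Pr[s_r\ge i]=2^{1-i}$. Thus $\E s_r=2$, $\E s_r^2=6$ and $\E s_r^3=26$. Reveal the four trails in order, using $Z^r$ to define $h_j$ at the new labels of trail $r$. Then trail $r$ equals $Z^r$, unless it is \emph{interrupted} at an item of $Z^r$ whose label is $\bot$ or has appeared before.

If $G_j(w_1,w_2)$ holds, then trail 1 is not interrupted, and trail 2 is interrupted when it meets trail 1. So there are positions $i\le s_1$ and $i'\le s_2$ such that $G_{j-1}(Z^1_i,Z^2_{i'})$ holds. Let $y$ be the label of these two items.

In the event defining $A_j$, trails 3 and 4 do not fail and share no label with trails 1 and 2. Hence an item of $Z^3$ and an item of $Z^4$ have the same label, outside $\{\bot,y\}$. A union bound over the four positions gives the factor $\E[s_1s_2s_3s_4]=16$ in~\eqref{eq:A}.

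In the event defining $B_j$, trail 3 is interrupted. If the label at which this happens is $\bot$ or $y$, a union bound gives $\E[s_1s_2s_3]B_{j-1}=8B_{j-1}$. Otherwise this label also belongs to a fourth position in $Z^1$, $Z^2$ or $Z^3$. This gives at most $\E[s_1s_2s_3(s_1+s_2+s_3)]A_{j-1}=72A_{j-1}$, and proves~\eqref{eq:B}.

Conversely, suppose that $G_{j-1}(Z^1_i,Z^2_{i'})$ holds, and that the labels at all other positions of $Z^1$ and $Z^2$ are distinct and outside $\{\bot,y\}$. Then $G_j(w_1,w_2)$ holds. These events are disjoint for different $(i,i')$, and their total probability is at least
\[
\E[s_1s_2]P_{j-1}-\E[s_1s_2(s_1+s_2)]B_{j-1}-\tfrac12\E[s_1s_2(s_1+s_2)^2]A_{j-1}.
\]
This proves~\eqref{eq:P}.

With $\eta=0$, induction would give $A_j\le16^jpq$ and $B_j\le8^jp\sqrt q+9\cdot16^jpq$. Substituting in~\eqref{eq:P} and summing, for $t\ge1$ we would get
\[
P_t\ge4^tp\,(1-6\cdot2^t\sqrt q-26\cdot4^tq)\ge\tfrac34\cdot4^tp.
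\]
The terms $\eta$ change this by at most $117^t\eta\le2^{4b}\eta=p/4$. So $P_t\ge4^tp/2$, which also holds for $t=0$. Finally, $4^t=\Omega(1/q)$ by the choice of $t$.\qed
\end{proof}

\subsection{List Disjointness When One List Is Arbitrary}
For a list $B$, let $f_B(u)$ be the number of entries equal to $u$.

\begin{lemma}\label{lem:lopsided}
Let $R$ and $B$ be lists of $N=n^{\Oh(1)}$ entries of $\Oh(\log n)$ bits each, and let $1/N\le q\le1$ be given. Suppose that the lists have a common element $v$ with $\sum_{u\ne v}f_B(u)^2\le qN^2$. Then some pair with $R[i]=B[j]$ can be found with high probability in $\Ot(1)$ space and $\Ot(N^2q^{1/6})$ time. The time bound holds even if no such $v$ exists.
\end{lemma}
\begin{proof}
Padding with fresh elements changes $q$ by a constant factor, so we may assume that $N\ge2$ is a power of two.

First we choose $\Oh(q^{-1/2}\log n)$ random entries of $B$ and search for each of them in $R$. This takes $\Ot(Nq^{-1/2})$ time, which is within the bound because $q\ge1/N$. It succeeds with high probability if $f_B(v)\ge N\sqrt q$. From now on we may therefore assume that $\sum_uf_B(u)^2\le2qN^2$.

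Let $Q\ge2$ be the least power of two with $Q\ge q^{-1/3}$. Cut $R$ into $N/Q$ blocks of length $Q$, and process each block as follows. A uniform item encodes, with probability $1/Q$, a uniform position of the block, and otherwise a uniform position of $B$. The key of a position of $B$ is its entry. The key of a position of the block is its entry if this is the first occurrence within the block, and a private dummy otherwise. Deciding this takes $\Oh(Q)$ time, so the average cost of a key is $\Oh(1)$.

View the distribution of keys as a sum of two vectors $\pi_R+\pi_B$. The block has $Q$ distinct keys, each of mass $Q^{-2}$, so $\|\pi_R\|_2^2=Q^{-3}\le q$. Also $\|\pi_B\|_2^2\le2q$. Hence two items have equal keys with probability at most $2(q+2q)=6q$.

Suppose that the block contains $v$. Then at least a fraction $1/(2Q^2N)$ of all pairs of items consist of a block position and a position of $B$, both with key $v$. One call to Lemma~\ref{lem:walk} takes $\Ot(q^{-1/2})$ expected time and outputs such a pair with probability $\Omega(1/(qQ^2N))$. So $\Oh(qQ^2N)$ calls succeed with probability $3/4$, in $\Ot(\sqrt q\,Q^2N)$ expected time.

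We stop these calls at four times this time bound, which leaves success probability $1/2$, and repeat $\Oh(\log n)$ times. The total over all blocks is $\Ot(N^2Q\sqrt q)=\Ot(N^2q^{1/6})$.\qed
\end{proof}
In particular, if one of two lists of length $n$ has no repeated entry, their disjointness can be decided in $\Ot(1)$ space and $\Ot(n^{11/6})$ time.

\subsection{Short Documents and Repeats}

\subsubsection*{Proof of Theorem~\ref{thm:short}.}
By binary search it suffices to solve the threshold problem for a given $\ell\le\lambda$. Cut $S$ into $N=\Theta(n/\lambda)$ intervals of length $\lambda$. The $i$-th slot consists of all windows of the short documents that start in the $i$-th interval. It has at most $2\lambda$ windows, which can be listed in $\Oh(\lambda)$ time. Let $K$ be the least power of two with $K\ge2\lambda$.

For (a), first compare all pairs of windows within each slot. This takes $\Oh(n\lambda)$ time, which is within the bound since $\lambda\tau\le n$. Then perform $\Oh(K\log n)$ rounds, each applying Lemma~\ref{lem:ed} to the list of keys.

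Different slots belong to different documents, so any two equal keys give a solution. If a solution lies in different slots, Lemma~\ref{lem:sample} shows that some round has two equal keys with high probability. An access costs $\Oh(\lambda)$, so the time is
\[
\Ot\big(K\cdot\lambda\cdot N^{3/2}/\sqrt\tau\big)=\Ot\big(n^{3/2}\sqrt{\lambda/\tau}\big).
\]

For (b), first run this test with $\tau=1$. If it finds nothing, then with high probability no two short documents share an $\ell$-window. In every round the list $B$ of keys of the above slots then has distinct entries.

Form $N$ more slots, the $i$-th holding the windows of long documents that start in the $i$-th interval. These too can be listed in $\Oh(\lambda)$ time, by scanning $\Oh(\lambda)$ letters around the interval. Let $R$ be their list of keys. We perform $\Oh(K\log n)$ rounds, each applying Lemma~\ref{lem:lopsided} with $q=1/N$. Correctness follows from Lemma~\ref{lem:sample}, and the time is $\Ot(\lambda^2N^{11/6})=\Ot(n^{11/6}\lambda^{1/6})$.\qed

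\subsubsection*{Proof of Theorem~\ref{thm:lrs}.}
By binary search it suffices to find equal $\ell$-windows at positions $i<j$, for a given $\ell$.

A pair with $j-i\le\ell/3$ lies in a run whose period $p$ is at most $\ell/3$ and whose length is at least $\ell+p$. Conversely, every such run contains a pair. Lemma~\ref{lem:long}(b) handles these pairs in $\Oh(n)$ time.

For a power of two $s$ with $\ell/6<s\le n$, \emph{stage $s$} cuts the positions into aligned blocks of length $2s$. The windows starting in the two halves of a block span two strings of length less than $s+\ell$, and we apply Lemma~\ref{lem:long}(a) to them. The stage takes $\Ot(ns/(\ell\tau)+n)$ time. Every pair with $j-i>\ell/3$ lies in the two halves of a block at some stage.

If $\ell\ge(n/\tau)^{1/3}$, we run all stages, in $\Ot(n^2/(\ell\tau)+n)=\Ot(n^{5/3}/\tau^{2/3})$ time.

Otherwise let $K$ be the least power of two with $K\ge\ell$, and take the aligned blocks of $K$ starting positions as slots. The stages $s<K$ take $\Ot(n)$ time and handle the remaining pairs within a slot. For pairs in different slots we perform $\Oh(K\log n)$ rounds, each applying Lemma~\ref{lem:ed} to the $N=\lceil n/K\rceil$ keys with space parameter $\min(\tau,N)\ge\tau/2$. This takes time
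\[
\Ot\big(K^2N^{3/2}/\sqrt\tau\big)=\Ot\big(n^{3/2}\sqrt{\ell/\tau}\big)=\Ot\big(n^{5/3}/\tau^{2/3}\big),
\]
as required.\qed

\subsection{Two Long Documents}
Fix $z$. In this subsection $n$ may be any upper bound on the total length of the two documents, provided that the same $n$ is used in the definition of $z_\ell$.

Let $T$ be one of the documents, and let $k\le2zn$ be a power of two. A value is \emph{frequent} if at least $f=2zn/k\ge1$ of the $\ell$-windows of $T$ have this value. We call $(T,k)$ a \emph{gap} for $\ell$ if at most $3k$ values are frequent. We first show how to find a gap, and then how to use it.

\begin{lemma}\label{lem:gap}
There is a test using $\Ot(1)$ space and $\Ot(n/z)$ time that, with high probability, either returns a gap for $\ell$ or rejects $\ell$. With high probability it does not reject if $z_\ell(T_1)\le z$ or $z_\ell(T_2)\le z$.
\end{lemma}
\begin{proof}
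Suppose that $k_0(f_{k_0}+1)\le zn$ holds for $T$, and let $k$ be the least power of two with $k\ge k_0$. Then $f\ge f_{k_0}+1$, so fewer than $k$ values are frequent.

For each of the $\Oh(\log n)$ pairs $(T,k)$ we estimate the number $H$ of frequent values. Let $T$ have $n'$ windows; if $n'=0$, then $H=0$. Choose a uniform window and count its occurrences $r$ by scanning $T$. Let $X=n'/r$ if $r\ge f$, and $X=0$ otherwise. Then $\E X=H$ and $0\le X\le k/(2z)$.

By the Chernoff bound, the average of $\Oh(z^{-1}\log n)$ independent copies of $X$ is, with high probability, at most $2k$ if $H<k$ and above $2k$ if $H>3k$. We return any pair whose average is at most $2k$, and reject if there is none.\qed
\end{proof}

\begin{lemma}\label{lem:test}
Given a gap for $\ell\le n$, the threshold problem for $\ell$ can be solved with high probability in $\Ot(1)$ space and $\Ot(n^2(\ell z)^{1/6})$ time.
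\end{lemma}
\begin{proof}
Let $(T,k)$ be the gap, and let $K$ be the least power of two with $K\ge\max(k,\ell)$. Then $K\le2k\ell$ and $K\le2n$. Cut the windows of each document into $N=\lceil n/K\rceil$ slots of $K$ consecutive starting positions, some possibly empty. In each round let $B$ be the list of keys of $T$, and let $R$ be that of the other document. An access costs $\Oh(K)$.

Let $v$ be a value common to the documents, and condition on $v$ being sampled. Three things can go wrong.
\begin{enumerate}
\item The value $v$ is missing from $R$ or from $B$. By Lemma~\ref{lem:sample}, this has probability at most $1/16$.
\item A frequent value other than $v$ is sampled. This has probability at most $3k/(32K)\le3/32$.
\item The squared frequencies in $T$ of the sampled values that are neither frequent nor $v$ sum to more than $fn/(8K)$. The expectation of this sum is at most $fn/(32K)$, so this has probability at most $1/4$.
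\end{enumerate}
With probability at least $1/2$ none of these happens. Counting the dummies, we then have
\[
\sum_{u\ne v}f_B(u)^2\le N+\frac{fn}{8K}\le2fN.
\]
So Lemma~\ref{lem:lopsided} applies with $q=\min(1,2f/N)$. Note that $q\le2fK/n=4zK/k\le8\ell z$. With high probability one of $\Oh(K\log n)$ rounds succeeds. The time is $\Ot(K\cdot K\cdot N^2q^{1/6})=\Ot(n^2(\ell z)^{1/6})$.\qed
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}.}
Increase $z$, if necessary, to $n^{-7/9}$. It then suffices to prove the time bound $\Ot(n^2z^{1/7})$. Let $\ell_0=\lceil z^{-1/7}\rceil$. Lemma~\ref{lem:long}(a), with $\tau=1$, either finds the LCS within this time or shows that $L<\ell_0$.

In the second case an ordinary binary search does not work, because lengths below $L$ need not have a gap. We maintain an interval $[\alpha,\beta]$ containing $L$, together with a common substring of length $\alpha$. Initially the interval is $[0,\ell_0-1]$.

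While $\alpha<\beta$, let $\mu=\lceil(\alpha+\beta)/2\rceil$. Apply Lemma~\ref{lem:gap} to $\ell=\mu,\mu+1,\ldots,\beta$ until a gap is returned, and apply Lemma~\ref{lem:test} to that $\ell$. If this finds a common substring, set $\alpha=\ell$. If it does not, or if all the lengths are rejected, set $\beta=\mu-1$.

Suppose that $L\ge\mu$. The length $L$ is not rejected, so the first length with a returned gap is at most $L$, and Lemma~\ref{lem:test} succeeds on it. Thus the interval always contains $L$. There are $\Oh(\log n)$ iterations, each taking time
\[
\Ot\big(\ell_0n/z+n^2(\ell_0z)^{1/6}\big)=\Ot\big(nz^{-8/7}+n^2z^{1/7}\big).
\]
The second term dominates because $z\ge n^{-7/9}$.\qed

\begin{remark}\label{rem:free}
Without a given $z$, run the algorithm for $z=n^{-7/9},2n^{-7/9},\ldots$, capped at $1$. After a run that finds length $\alpha$, stop if the LCS came from Lemma~\ref{lem:long}(a), or if $z=1$, or if Lemma~\ref{lem:gap} returns a gap for $\alpha+1$ and Lemma~\ref{lem:test} finds nothing of that length. The result is correct with high probability on every input. With high probability the time bound of Theorem~\ref{thm:main} holds with $z$ equal to the maximum of $\min_iz_\ell(T_i)$ over the positive $\ell\in\{L,L+1\}$.
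\end{remark}

\subsubsection*{Proof of Corollary~\ref{cor:all}.}
Let $\lambda=\lceil n^{1-\delta/20}\rceil$. Theorem~\ref{thm:short}(b) handles the pairs involving a short document in $\Ot(n^{2-\delta/120})$ time. There are at most $n^{\delta/10}$ pairs of long documents. To each we apply Theorem~\ref{thm:main} with $z=n^{-\delta}$, in $\Ot(n^{2-\delta/9})$ time, for a total of $\Ot(n^{2-\delta/90})$. If such a pair contains the LCS, it satisfies the condition of the theorem. We return the longest string found.\qed

\section{The Zipfian Case}\label{sec:zipf}
For two documents, whether a polynomial gain is possible in the worst case comes down to a question about single letters.

\begin{theorem}\label{thm:complete}
Let $0<\eps\le1$. Suppose that a bounded-error algorithm decides, in $\Ot(1)$ space and $\Ot(n^{2-\eps})$ time, whether two documents with $z_1(T_1),z_1(T_2)\ge1/(4\log n)$ share a letter. Then the LCS of any two documents can be computed in $\Ot(1)$ space and $\Ot(n^{2-\eps/2})$ time.
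\end{theorem}
\begin{proof}
Take two arbitrary lists of length $N$, a power of two. To each list append, for $i=0,\ldots,\log N$, a block in which $2^i$ fresh letters occur $N/2^i$ times each. The blocks need not be stored. Both lists now have $k(f_k+1)\ge N/2$ for all $k$, and their total length is $2N(\log N+2)$, so the assumed algorithm applies. By repetition and halving, it finds a common element of any two lists in $\Ot(N^{2-\eps})$ time.

Lemma~\ref{lem:long}(a) handles the case $L\ge n^{\eps/2}$. For $\ell<n^{\eps/2}$, use slots of $K=\Theta(\ell)$ consecutive windows and $\Oh(K\log n)$ rounds. By Lemma~\ref{lem:sample}, this solves the threshold problem in time $\Ot(K^2(n/K)^{2-\eps})=\Ot(n^{2-\eps/2})$. Binary search completes the algorithm.\qed
\end{proof}

Our collision search follows long sequences of distinct keys. We now show that such sequences are expensive to produce on Zipfian input. The proof uses the method of Borodin and Cook~\cite{BC}, as in Beame's bound for finding unique elements~\cite{Beame}.

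\paragraph{Branching Programs.}
Each node of a branching program reads one position of the input and branches on its letter. A node may also print the position that it reads. Programs of length $\mathcal T$ and size $2^{\mathcal S}$, where $\mathcal S\ge\log n$, simulate RAM algorithms with time $\mathcal T$ and $\mathcal S$ bits of space, up to constant factors~\cite{BC}.

\paragraph{The Distribution.}
Let $J=\lfloor\log n\rfloor$. Choose uniformly at random disjoint sets $\Lambda_1,\ldots,\Lambda_J\subseteq\{1,\ldots,2n\}$ with $|\Lambda_i|=2^i$. Each of the $n$ positions independently picks a uniform \emph{level} $i$ and then a uniform letter of $\Lambda_i$. The $k$-th most likely letter thus has probability $\Theta(1/(k\log n))$.

\begin{theorem}\label{thm:lower}
Let $k\le n$. Suppose that on this distribution, with probability at least $1/2$, a branching program prints exactly $k$ positions and they hold pairwise different letters. Then $\mathcal T\mathcal S=\Omega(k^2/\log^2n)$.
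\end{theorem}
\begin{proof}
Since $\mathcal T\ge k$, we may assume that $k\ge32J$. Choose $r=2^j$ with $k/(32J)<r\le k/(16J)$. Call a letter \emph{heavy} if its level is at most $j$. There are fewer than $2r$ heavy letters.

Run the program for $r/2$ steps from a fixed node, and condition on the letters read. Consider a letter found at $c\ge1$ positions, and condition also on the levels of all other letters read. If $m_i$ of those have level $i$, then the probability that our letter has level $i$ is proportional to $(2^i-m_i)2^{-ic}$. For $i=j$ this weight is at least $\frac12\cdot2^{j(1-c)}$, because $m_j<r/2$. For $i>j$ it is at most $2^{j(1-c)}$. So the letter is heavy with conditional probability at least $1/(2J)$.

Call the node \emph{bad} for an input if these steps print $s\ge s_0=16J(\mathcal S+2)$ positions with different letters, of which fewer than $s/(4J)$ are heavy. By the Chernoff bound, this has probability at most $e^{-s_0/(16J)}\le2^{-\mathcal S}/4$. Hence on some input the program succeeds and no node is bad.

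Cut the computation on this input into segments of $r/2$ steps. The segments that print at least $s_0$ positions print at most $4J\cdot2r\le k/2$ positions together. The other segments print the rest, so $\lceil2\mathcal T/r\rceil s_0\ge k/2$. As $\mathcal T\ge r$, this gives $\mathcal T=\Omega(kr/s_0)=\Omega(k^2/(J^2\mathcal S))$.\qed
\end{proof}

Theorem~\ref{thm:lower} is not a lower bound for LCS, but it suggests why our method stops here. A walk through $k_1$ distinct letters of one document and $k_2$ of the other tests $k_1k_2$ pairs. If both documents are Zipfian, listing these letters in polylogarithmic space already costs about $k_1^2+k_2^2$, so nothing is gained. This explanation is only heuristic.

\section{Conclusions}
For $d=2$, the time-space product of the LCS problem is polynomially below $n^2$ unless two documents, both of nearly full length, follow Zipf's law at length $L$. Whether such a pair really needs a nearly quadratic product is the main remaining question. By Theorem~\ref{thm:complete}, it is enough to answer it for single letters. Our algorithms also leave open the case $d\ge3$, and whether any of these polynomial gains can be achieved deterministically.

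\end{document}
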